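\documentclass[twocolumn,pra]{revtex4}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Zero-group-velocity ring modes in a plano-convex mirror}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We present a theory of confined acoustic modes in a thin plano-convex mirror, based on the full equations of isotropic elasticity. A nondegenerate minimum of a Lamb branch at nonzero wave number gives rise to a family of ring modes, with Bessel--Gauss profiles, which are decoupled from the support to all orders in the ratio of the thickness to the curvature radius $R$. We determine their frequencies and their thermal noise peaks. Their effective mass grows as $R^{1/4}$, against $R^{1/2}$ for gaussian modes. We also prove that the fundamental gaussian compression mode is absent in this limit for Poisson ratios $0\le\nu<1/3$. For the fused-silica mirror of Briant \emph{et al.}, the leading-order masses are 36 and 54~mg, where the experiment gave 40 and 50~mg and the paraxial theory 153 and 77~mg. The measured widths are reproduced less well.
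\end{abstract}

\maketitle

\section{Introduction}

A convex face can keep an acoustic vibration away from the edge of a mirror, which gives it both a small mass and a weak coupling to the support. Such vibrations are usually described as gaussian modes \cite{wilson,pinard}. This description is used in cavity optomechanics \cite{verlot} and for the overtone resonators of quantum acoustics \cite{kharel,belles}.

Briant, Cohadon, Heidmann and Pinard \cite{briant} tested it by mapping the modes of fused-silica mirrors with a scanned radiation pressure force. The fourth overtone showed the expected Laguerre--Gauss series. Two strong resonances at 1116 and 2121~kHz were assigned to the first two overtones, but their frequencies, widths and masses all fell below the paraxial values, the first mass by a factor close to 4.

More refined theories include the conversion between compression and shear waves \cite{stevens,gridin,postnova}. They expand around a cut-off frequency of the flat plate, at zero transverse wave number. They show by formal asymptotics that a bulge traps a wave when the dispersion branch curves upwards there. A branch which curves downwards has instead a minimum at a nonzero wave number, known as a zero-group-velocity (ZGV) point. Its resonance has been studied in detail in flat plates \cite{prada,laurent}, where it has a Bessel profile and decays as $t^{-1/2}$. It has also been observed in tapered plates \cite{charau}. Bound states below such a minimum are known for a plate with a hole at zero Poisson ratio, where a symmetry prevents radiation \cite{forster}, and in optical waveguides \cite{ibanescu}.

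We show here that a convex face turns a ZGV resonance into a discrete family of confined modes, and we obtain their optomechanical parameters. We call them ring modes since their wave vectors lie close to a circle. The reduction of a circular minimum to a one-dimensional oscillator is borrowed from trapped particles with spin-orbit coupling \cite{sinha,rashba}. The elastic problem differs in that the minimum is not a ground state. Several branches propagate at the same frequency, and no symmetry of the mirror decouples them all. To our knowledge, neither these modes nor their noise spectrum have been derived before.

Section~\ref{internal} relates the mirror to a flat plate. The ring modes are constructed in Sec.~\ref{ring} and their thermal noise is obtained in Sec.~\ref{noise}. We then examine the gaussian modes (Sec.~\ref{gauss}) and compare the results with the measurements of Ref.~\cite{briant} (Sec.~\ref{silica}).

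\section{Internal modes of a thin mirror}
\label{internal}

The substrate is homogeneous and isotropic, with sound velocities $c_l$ and $c_t$. We take its density $\rho$ and its central thickness $h_0$ as units, and study the limit
\begin{equation}
\varepsilon=\delta^2=\sqrt{h_0/R}\to0 .
\end{equation}
A point is denoted $({\bf x},z)$, with polar coordinates $(r,\theta)$ for ${\bf x}$. We fix $0<r_1\le1$ and call the region $r<r_1/\varepsilon$ the cap. In the cap, the mirror has two free faces, $z=0$ and
\begin{equation}
z=h(r)=1-R+\sqrt{R^2-r^2}.
\end{equation}
The rest of the body is any bounded elastic solid, free or clamped. All estimates below are independent of it. The coating and the internal friction are left out of the mode calculation.

Let $H\ge0$ be the operator of the elastic energy, and $u_n$ its orthonormal modes, with eigenvalues $\Lambda_n=\Omega_n^2$. We use the norms
\begin{equation}
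\|u\|_\pm=\|(1+H)^{\pm1/2}u\| .
\end{equation}
The lower norm measures forces, including surface forces, so that an estimate in this norm also controls the boundary conditions.

A centered beam of waist $w_0$ reads the normal displacement of the plane face with the weight $v_0^2=(2/\pi w_0^2)e^{-2r^2/w_0^2}$. We keep $w_0$ fixed and cut off the exponentially small tail of the beam with the function $\chi$ defined below. If $F$ denotes the corresponding normal surface force, the effective masses are given by \cite{pinard}
\begin{equation}
1/M_n^{\rm eff}=|\langle F,u_n\rangle|^2 .
\end{equation}
Each mode contributes to the displacement noise a peak of variance $k_BT/M_n^{\rm eff}\Omega_n^2$.

For a flat plate $0<\zeta<1$, a Fourier transform in ${\bf x}$ reduces $H$ to a family of operators $A({\bf k})$, quadratic in ${\bf k}$. We regard them as maps from ${\cal V}=H^1(0,1)^3$ to its dual ${\cal V}'$. Their eigenvalues are the squared frequencies of the Lamb and horizontal-shear waves. We write $A(k)$ when ${\bf k}$ is along the first axis. Other directions $\vartheta$ follow by the rotation ${\cal R}_\vartheta$ of the displacement.

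To compare the mirror with the plate, we choose a smooth function $\chi$ of $\varepsilon r$, equal to 1 for $\varepsilon r<r_1/4$ and to 0 for $\varepsilon r>r_1/2$, and set
\begin{equation}
({\cal T}U)({\bf x},z)=\chi\,h^{-1/2}\,U({\bf x},z/h).
\end{equation}
Apart from $\chi$, this map preserves the kinetic energy. It changes the elastic energy through the substitutions
\begin{equation}
\partial_z\to h^{-1}\partial_\zeta,\qquad
\partial_j\to\partial_j-\frac{\partial_jh}{h}\Big(\zeta\partial_\zeta+\frac12\Big).
\end{equation}
Expanding $h$ in powers of $\varepsilon^2$ gives the series $A(-i\nabla)+\sum_{j\ge1}\varepsilon^{2j}P_j$. Each $P_j$ is a rotation-invariant operator of order at most two in ${\bf x}$. Its coefficients are polynomials of degree at most $2j$, with values in the bounded maps from ${\cal V}$ to ${\cal V}'$.

Since $h^{-1}=1+\varepsilon^2r^2/2+\dots$, and since the energy is homogeneous of degree two in $({\bf k},\partial_\zeta)$, the first term is
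\begin{equation}
P_1=r^2B(-i\nabla)+\dots,\qquad B=A-\tfrac12k\,\partial_kA ,
\label{P1}
\end{equation}
where the omitted coefficients have degree at most one.

For a rapidly decreasing field $U$ we define
\begin{equation}
|U|_m=\sum_{|\alpha|\le2}\|(1+r)^m\partial_{\bf x}^\alpha U\|_{L^2(\mathbb R^2;{\cal V})}.
\end{equation}
The error of the expansion then satisfies, for every $N\ge0$,
\begin{equation}
\Big\|H{\cal T}U-{\cal T}\Big(A+\sum_{j=1}^N\varepsilon^{2j}P_j\Big)U\Big\|_-
\le C\varepsilon^{2N+2}|U|_{2N+2}.
\label{error}
\end{equation}
Indeed, the Taylor remainders of the coefficients are $O\big([\varepsilon(1+r)]^{2N+2}\big)$ in the cap. Terms containing a derivative of $\chi$ obey the same bound, because $\varepsilon r\ge r_1/4$ on their support. This proves the estimate in $L^2(\mathbb R^2;{\cal V}')$.

To pass to the norm $\|\cdot\|_-$, we cover the support of $\chi$ by the convex cells of the mirror which lie above unit squares. Korn's inequality $\|v\|_{H^1}\le C(\|v\|+\|e(v)\|)$, where $e$ is the strain, holds in a convex cell with a constant depending only on its diameter and inradius \cite{korn}. Summing over the cells and using duality, we see that ${\cal T}$ extends to a map from $L^2(\mathbb R^2;{\cal V}')$ to the forces on the mirror, bounded uniformly in $\varepsilon$. Equation (\ref{error}) follows.

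\section{Ring modes}
\label{ring}

We consider a Lamb branch $\Lambda(k)$, with normalized eigenvector $W(k,\zeta)$. We assume that the eigenvalue $\Lambda_*=\Omega_*^2=\Lambda(k_*)$ is simple at some $k_*>0$, and that
\begin{equation}
\Lambda'(k_*)=0,\quad a=\frac{\Lambda''(k_*)}{2\Lambda_*}>0,\quad b=|W_z(k_*,0)|^2>0 .
\label{hyp}
\end{equation}
Both $\Lambda$ and $W$ are then smooth near $k_*$. We set $\sigma=\varepsilon^{1/2}a^{-1/4}$ and denote by $\varphi_p$ the normalized Hermite functions, with $\varphi_0(y)=\pi^{-1/4}e^{-y^2/2}$.

\emph{For all integers $p\ge0$ and $l$ there is a series in powers of $\varepsilon$,}
\begin{equation}
\Lambda_{pl}=\Lambda_*\Big[1+(2p+1)\sqrt a\,\varepsilon+\Big(\frac{l^2}{k_*^2}+C_p\Big)\varepsilon^2+\dots\Big],
\label{freq}
\end{equation}
\emph{where $C_p$ does not depend on $l$, with the following property. For every $N$, if the series is truncated at order $N$, a normalized field $u_{pl}$ supported in the cap satisfies}
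\begin{equation}
\|(H-\Lambda_{pl})u_{pl}\|_-=O(\varepsilon^N).
\label{quasi}
\end{equation}
\emph{Its normal displacement on the plane face is}
\begin{equation}
\sqrt{k_*\sigma}\,e^{il\theta}\Big[\sqrt b\,\varphi_p(\sigma r)\,{\cal J}(k_*r)+O\Big(\frac{\delta}{\sqrt{1+r}}\Big)\Big],
\label{profile}
\end{equation}
\emph{where ${\cal J}$ is the Bessel function $J_l$ for even $p$ and its derivative $J_l'$ for odd $p$.}

To derive these results, we look for a field whose unitary Fourier transform is
\begin{equation}
\widehat U=\frac{\chi_0(k)}{\sqrt{2\pi k_*\delta}}\,e^{il\vartheta}\,{\cal R}_\vartheta Y(s),\qquad s=\frac{k-k_*}{\delta}.
\label{ansatz}
\end{equation}
Here $\chi_0$ is a smooth cut-off, equal to 1 near $k_*$ and supported in a small fixed interval. Multiplication by ${\bf x}$ becomes $i\nabla_{\bf k}$, and each radial derivative costs a factor $\delta^{-1}$. Thus $\varepsilon^{2j}P_j$ is of order $\delta^{2j}$. Expanding the coefficients about $k_*$ gives a series $\sum_m\delta^mL_m$ of differential operators in $s$ with polynomial coefficients. By eq.~(\ref{P1}),
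\begin{equation}
L_0=A,\qquad L_1=sA',\qquad L_2=\tfrac12s^2A''-B\,\partial_s^2 ,
\end{equation}
where $A$, $B$ and, in the rest of this construction, $W$ are taken at $k_*$.

We solve $\sum_{i=0}^m(L_i-\lambda_i)Y_{m-i}=0$ order by order, with $\lambda_0=\Lambda_*$. We write $Y_m=f_m(s)W+Y_m^\perp$, with $Y_m^\perp$ orthogonal to $W$. Let $G:{\cal V}'\to{\cal V}$ be the inverse of $A-\Lambda_*$ on the complement of $W$. Since $\langle W,A'W\rangle=\Lambda'(k_*)=0$, the first two orders give
\begin{equation}
Y_0=f_0W,\qquad\lambda_1=0,\qquad Y_1^\perp=-sf_0\,GA'W .
\end{equation}
Second-order perturbation theory and eq.~(\ref{P1}) give respectively
\begin{align}
\tfrac12\langle W,A''W\rangle-\langle A'W,GA'W\rangle&=a\Lambda_*,\\
\langle W,BW\rangle&=\Lambda_* .
\label{B}
\end{align}
The projection on $W$ of the equation of order 2 is therefore
\begin{equation}
{\cal H}_*f_0=\lambda_2f_0,\qquad {\cal H}_*=\Lambda_*(as^2-\partial_s^2).
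\end{equation}
Its normalized solutions are $f_0=\phi_p$, where $\phi_p(s)=a^{1/8}\varphi_p(a^{1/4}s)$, with $\lambda_2=(2p+1)\sqrt a\,\Lambda_*$.

At higher orders, the equation of order $m+1$ determines $Y_{m+1}^\perp$ as $-sf_mGA'W$ plus terms already known. The projection on $W$ of the equation of order $m+2$ does not contain $f_{m+1}$, again because $\Lambda'(k_*)=0$. It reads
\begin{equation}
({\cal H}_*-\lambda_2)f_m=\lambda_{m+2}f_0+g_m ,
\end{equation}
where $g_m$ is known and is a polynomial times $e^{-\sqrt a s^2/2}$. Orthogonality to $f_0$ fixes $\lambda_{m+2}$. There is then a unique solution $f_m$ of the same form which is orthogonal to $f_0$, so the recursion continues to all orders. As $L_m$ has parity $(-1)^m$ in $s$, the coefficients $\lambda_m$ of odd index vanish.

The index $l$ enters only through angular derivatives, which cost no factor $\delta^{-1}$. It is thus absent from $L_0,\dots,L_3$. It appears in $L_4$ through $l^2B/k_*^2$, which comes from $r^2=-\Delta_{\bf k}$, and through a term linear in $l$. Reflection in a plane containing the axis exchanges $l$ and $-l$, so $\lambda_4$ is even in $l$. Together with eq.~(\ref{B}), this gives eq.~(\ref{freq}).

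We now insert a long enough truncation of $\sum_m\delta^mY_m$ in eq.~(\ref{ansatz}). Derivatives of $\chi_0$ give errors smaller than any power of $\delta$, and $|U|_m=O(\delta^{-m})$. The right side of eq.~(\ref{error}) is then $O(\delta^{2N+2})$ for arbitrary $N$. Normalizing ${\cal T}U$, whose norm is $1+O(\delta)$, we obtain eq.~(\ref{quasi}). The coefficients $\lambda_m$ are real since $H$ is self-adjoint.

For the profile, the angular integration gives
\begin{equation}
U_z(r,\theta,0)=\frac{i^le^{il\theta}}{\sqrt{2\pi k_*\delta}}\int\chi_0\,Y_z(s,0)\,J_l(kr)\,k\,dk .
\label{hankel}
\end{equation}
For $|q|\le k_*/2$ one has
\begin{align}
J_l\big((k_*+q)r\big)={}&J_l(k_*r)\cos qr+J_l'(k_*r)\sin qr\nonumber\\
&+O\big(|q|(1+r)^{-1/2}\big).
\end{align}
This is Taylor's formula for $r\le1$. For $r\ge1$ it follows by writing $J_l(x)={\rm Re}[\beta_l(x)e^{ix}]$, where the Hankel amplitude obeys $\beta_l=O(x^{-1/2})$ and $\beta_l'=O(x^{-3/2})$. The Fourier transform of $\varphi_p$ is $(-i)^p\varphi_p$. Equation (\ref{hankel}) therefore reduces to eq.~(\ref{profile}), up to a constant phase.

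Two consequences of eq.~(\ref{quasi}) will be useful. Take the construction at order $2N$, and let $\Pi_N$ project on the exact modes with $|\Lambda_n-\Lambda_{pl}|\le\varepsilon^N$. Expanding eq.~(\ref{quasi}) over the modes gives
\begin{equation}
\|(1-\Pi_N)u_{pl}\|_+=O(\varepsilon^N).
\label{window}
\end{equation}
The mirror thus has an exact resonance in this interval, however it is held. If the interval contains a single mode, $u_{pl}$ is that mode up to $O(\varepsilon^N)$.

Suppose next that an arbitrary viscous damping acts outside the cap. The field $u_{pl}e^{-i\Omega_{pl}t}$ still solves the equation of motion, up to a harmonic force $f$ with $\|f\|_-=O(\varepsilon^N)$. Its difference $w$ from the exact motion with the same initial data has an energy $E(t)\le|\int_0^t\langle f,\dot w\rangle dt'|$. Integrating by parts and using $\|w\|_+\le C(1+t)\sup E^{1/2}$, we get $E^{1/2}\le C\varepsilon^N(1+t)^2$. The decay time set by the support therefore exceeds every power of $R/h_0$.

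\section{Thermal noise spectrum}
\label{noise}

The construction above does not say what else the beam detects near $\Omega_*$. We now determine the whole spectrum in this region.

We call a value $\Lambda$ regular if the wave vectors for which $A({\bf k})$ has an eigenvalue within $t$ of $\Lambda$ fill an area $O(t)$. This holds when the branches cross $\Lambda$ with nonzero slope, and also at a cut-off with nonzero curvature. In addition to eq.~(\ref{hyp}), we assume that $\Lambda_*$ is regular once any neighborhood of the circle $k=k_*$ is removed.

\emph{For every continuous function $\Psi$ of compact support,}
\begin{equation}
\sum_n\frac{1}{M_n^{\rm eff}}\,\Psi\Big(\frac{\Lambda_n-\Lambda_*}{\varepsilon\sqrt a\,\Lambda_*}\Big)
=\sum_{p\ {\rm even}}\frac{\Psi(2p+1)}{M_p}+o(\delta),
\label{comb}
\end{equation}
\emph{where, in physical units and with $k_*$ measured in units of $1/h_0$,}
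\begin{equation}
M_{2j}=\frac{4^j}{\binom{2j}{j}}M_0,\qquad
M_0=\frac{\sqrt\pi\,a^{1/4}}{k_*b\,\tau_*^2}\,\rho h_0^3\Big(\frac R{h_0}\Big)^{1/4}.
\label{mass}
\end{equation}
\emph{Here $\tau_*=\exp(-k_*^2w_0^2/8h_0^2)$ accounts for the beam size.}

Let $\Pi$ project on the modes with $|\Lambda_n-\Lambda_*|\le K\varepsilon$, where $K$ is large enough to cover the support of $\Psi$. Equation (\ref{error}) with $N=0$ gives, for $0\le\eta\le1$,
\begin{equation}
\|\Pi{\cal T}(A-\Lambda_*-i\eta)U\|\le(K\varepsilon+\eta)\|U\|+C\varepsilon^2|U|_2 .
\label{basic}
\end{equation}
Up to $O(\varepsilon^2)$ in $\|\cdot\|_-$, the force $F$ equals ${\cal T}F_0$. The transform $\widehat F_0$ is a normal load on the face $\zeta=0$, of amplitude $e^{-k^2w_0^2/8}/2\pi$. Let $c(k)$ be its component along ${\cal R}_\vartheta W(k)$, so that $|c(k_*)|^2=b\tau_*^2/4\pi^2$. We take a smooth cut-off $\Theta$, equal to 1 on $[-1,1]$ and to 0 outside $[-2,2]$. For fixed $S\ge1$ we split the force into three parts,
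\begin{align}
\widehat F_1&=\Theta(s/S)\,c\,{\cal R}_\vartheta W,\nonumber\\
\widehat F_2&=[\chi_0-\Theta(s/S)]\,c\,{\cal R}_\vartheta W,\\
\widehat F_3&=\widehat F_0-\chi_0\,c\,{\cal R}_\vartheta W.\nonumber
\end{align}

For the third part we apply eq.~(\ref{basic}) to $U=(A-\Lambda_*-i\eta)^{-1}F_3$. Near the circle, $\widehat F_3$ is orthogonal to the branch, so $\widehat U$ and its derivatives are bounded uniformly in $\eta$. Elsewhere, let $d({\bf k})$ be the distance from $\Lambda_*$ to the spectrum of $A({\bf k})$, capped at 1. The $m$th derivative of the resolvent is bounded by $(d+\eta)^{-m-1}$ times a polynomial in $k$, which the gaussian decay of $\widehat F_0$ absorbs. Regularity then gives $\|U\|^2=O(\eta^{-1})$ and $|U|_2^2=O(\eta^{-5})$. With $\eta=\varepsilon^{2/3}$,
\begin{equation}
\|\Pi{\cal T}F_3\|\le C(\eta^{1/2}+\varepsilon^2\eta^{-5/2})=O(\varepsilon^{1/3})=o(\delta^{1/2}).
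\label{F3}
\end{equation}

For the second part we take $\eta=0$ and $\widehat U=\widehat F_2/[\Lambda(k)-\Lambda_*]$. The denominator is comparable to $(k-k_*)^2$, and $|k-k_*|\ge\delta S$ on the support. Hence $\|U\|\le C(\delta S)^{-3/2}$ and $|U|_2\le C(\delta S)^{-7/2}$, so that
\begin{equation}
\|\Pi{\cal T}F_2\|\le C\delta^{1/2}S^{-3/2},
\label{F2}
\end{equation}
with $C$ independent of $S$.

For the first part, let $U_f$ be the field (\ref{ansatz}) with $l=0$ and $Y=f(s)W(k_*)$. Then
\begin{equation}
F_1=\sqrt{2\pi k_*\delta}\;c(k_*)\,U_{\Theta(s/S)}+O(\delta^{3/2}).
\end{equation}
The maps $f\mapsto{\cal T}U_f$ are uniformly bounded and become isometric as $\delta\to0$. They send $\phi_p$ to $u_{p0}+O(\delta)$, which is concentrated at the eigenvalue (\ref{freq}) by eq.~(\ref{window}). Write $\Psi_H$ for the function of $H$ which appears in eq.~(\ref{comb}). Since the $\phi_p$ form a basis,
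\begin{equation}
\langle{\cal T}U_f,\Psi_H{\cal T}U_f\rangle\to\sum_p\Psi(2p+1)|\langle\phi_p,f\rangle|^2 .
\end{equation}
The sum is finite. For $f=\Theta(s/S)$ and $S\to\infty$, the last factor tends to $|\int\phi_p\,ds|^2=2\pi a^{-1/4}\varphi_p(0)^2$.

The left side of eq.~(\ref{comb}) is $\langle\Pi F,\Psi_H\Pi F\rangle$. The three estimates, taken with $S=1$, show that $\|\Pi F\|=O(\delta^{1/2})$. By eqs.~(\ref{F3}) and (\ref{F2}), replacing $F$ with ${\cal T}F_1$ therefore changes this expression by at most $\delta[CS^{-3/2}+o(1)]$. Letting $\delta\to0$ and then $S\to\infty$, we obtain eq.~(\ref{comb}) with
\begin{equation}
1/M_p=k_*\sigma\,b\,\tau_*^2\,\varphi_p(0)^2 .
\end{equation}
This is eq.~(\ref{mass}), because $\varphi_{2j}(0)^2=\pi^{-1/2}4^{-j}\binom{2j}{j}$.

Each tooth of this comb is in fact narrower than any power of $\varepsilon$, in the absence of friction. For even $p$, eqs.~(\ref{profile}) and (\ref{window}) give $|\langle\Pi_NF,u_{p0}\rangle|^2=[1+o(1)]/M_p$. For $N\ge2$, eq.~(\ref{comb}) gives $\|\Pi_NF\|^2\le[1+o(1)]/M_p$. The Cauchy--Schwarz inequality is thus saturated, and $\Pi_NF$ becomes proportional to $u_{p0}$. Even if a ring mode is degenerate with an extended mode, the combination driven by the light has the shape of $u_{p0}$ and the mass $M_p$.

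Finally, at a regular value $\Lambda$ the proof of eq.~(\ref{F3}) applies to the entire force. Every mode with $\Lambda_n=\Lambda+O(\varepsilon)$ then has
\begin{equation}
M_n^{\rm eff}\ge C^{-1}\rho h_0^3(R/h_0)^{1/3}.
\end{equation}
In a thin mirror, the lowest ring modes are therefore lighter than all the modes near any given regular frequency. The paraxial mass of the $n$th overtone \cite{pinard}, $\rho h_0^3(R/h_0)^{1/2}/2n$, grows faster still.

\section{Gaussian modes}
\label{gauss}

We now turn to the compression cut-offs $\Lambda_c=(n\pi c_l)^2$, where $n$ denotes the overtone. Let $\gamma=c_l/c_t$. If $n\gamma$ is not an integer, $\Lambda_c$ is a simple eigenvalue of $A(0)$, with eigenvector $W_c=\sqrt2\cos(n\pi\zeta){\bf e}_z$. The branch starts as $\Lambda_c+c_l^2D_nk^2+O(k^4)$, where the coefficient
\begin{equation}
D_n=1-\frac{16}{n\pi\gamma^3}\tan\frac{n\pi(\gamma-1)}2
\label{Dn}
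\end{equation}
is due to Mindlin \cite{mindlin,laurent}. The scalar paraxial theory amounts to setting $D_n=1$. Formal long-wave theory predicts no trapping by a bulge when $D_n<0$ \cite{postnova}. The following statement proves this in three dimensions, for any support.

\emph{Suppose that $D_n<0$. Let $g$ be any smooth, rapidly decreasing envelope, and let}
\begin{equation}
u_g={\cal T}[\delta\,g(\delta{\bf x})W_c].
\end{equation}
\emph{Then the projection of $u_g$ on any spectral interval of $H$ of width $o(\varepsilon)$ tends to zero, uniformly in the position of the interval.}

The paraxial Laguerre--Gauss modes of overtone $n$ have this form to leading order. Their overlap with every exact mode thus vanishes as $\varepsilon\to0$, and they cannot be assembled from a narrow group of modes either.

To prove it, we define $\widehat U_g=\delta^{-1}\widehat g({\bf k}/\delta)\chi_0({\bf k})W({\bf k})$. Here $W({\bf k})$ is the smooth eigenvector which continues $W_c$, and $\chi_0$ now cuts off near the origin. Then ${\cal T}U_g=u_g+O(\delta)$. As $B(0)=A(0)$, eqs.~(\ref{P1}) and (\ref{error}) give
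\begin{align}
&\|(H-\Lambda_c){\cal T}U_g-\varepsilon{\cal T}U_{{\cal H}_cg}\|_-=O(\delta^3),
\label{inter}\\
&{\cal H}_c=c_l^2\big[-D_n\Delta_{\bf y}+(n\pi)^2{\bf y}^2\big],\nonumber
\end{align}
with ${\bf y}=\delta{\bf x}$.

Assume that the statement fails along a sequence $\varepsilon\to0$. There are then normalized fields $v_\varepsilon$, with spectrum within $o(\varepsilon)$ of some $\Lambda_c+\varepsilon\mu_\varepsilon$, such that $|\langle v_\varepsilon,u_g\rangle|$ stays away from zero. Their frequencies are bounded since $\|u_g\|_+$ is bounded. Define $f_\varepsilon\in L^2(\mathbb R^2)$ by $\langle f_\varepsilon,g_1\rangle=\langle v_\varepsilon,u_{g_1}\rangle$ for all test envelopes $g_1$. Then $\|f_\varepsilon\|\le1$, and a subsequence converges weakly to some $f\neq0$. Pairing eq.~(\ref{inter}) with $v_\varepsilon$ gives
\begin{equation}
\mu_\varepsilon\big[\langle f_\varepsilon,g_1\rangle+o(1)\big]=\langle f_\varepsilon,{\cal H}_cg_1\rangle+o(1).
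\end{equation}
The choice $g_1=g$ shows that $\mu_\varepsilon$ is bounded. Along a further subsequence it has a limit $\mu$, and ${\cal H}_cf=\mu f$.

For $D_n<0$, however, ${\cal H}_c$ is an inverted oscillator. A rescaling and a rotation by $\pi/4$ in each phase plane transform it unitarily into a multiple of $i({\bf y}\cdot\nabla+1)$. Eigenfunctions of this operator are homogeneous of a degree with real part $-1$, and none is square integrable. This contradiction completes the proof.

The condition $D_1<0$ reads $\tan[\pi(\gamma-1)/2]>\pi\gamma^3/16$. It holds at $\gamma=\sqrt2$, where the two sides equal 0.76 and 0.56. For $\sqrt2\le\gamma<2$ the logarithmic derivative of the left side is at least $\pi$, while that of the right side is $3/\gamma<\pi$. The fundamental gaussian mode is therefore absent for every Poisson ratio $0\le\nu<1/3$.

\section{Fused-silica mirror}
\label{silica}

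We take $\nu=0.17$, so that $\gamma^2=83/33$, together with $c_l=5960$~m/s and $\rho=2200$~kg/m$^3$ \cite{pinard}. Equation (\ref{Dn}) gives $D_1=-0.68$ and $D_4=0.81$. The preceding result thus excludes the first gaussian overtone, but not the fourth, whose transverse series was observed in Ref.~\cite{briant}.

The constants of the ring modes follow from the Rayleigh--Lamb equation. With $Z=\Omega^2/c_t^2$, $\alpha^2=Z/\gamma^2-k^2$ and $\beta^2=Z-k^2$, the symmetric branches are the zeros of
\begin{equation}
{\cal E}=(\beta^2-k^2)^2\,\frac{\cot(\alpha/2)}{\alpha}+4k^2\beta\cot(\beta/2).
\label{RL}
\end{equation}
The antisymmetric ones are obtained by replacing $\cot$ with $-\tan$. Solving the flat-plate problem for a unit normal load on one face, one finds that each symmetry contributes $Z/2c_t^2{\cal E}$ to the displacement of that face. Comparison with the modal term $|W_z|^2/(\Lambda-\Omega^2)$ gives
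\begin{equation}
b=\frac{Z}{2|\partial_Z{\cal E}|},\qquad a=\frac{Z''(k_*)}{2Z}.
\end{equation}

The following roots of eq.~(\ref{RL}) were obtained by hand iteration and can be checked by substitution. The symmetric branch has $Z=22.754$, $22.696$ and $22.763$ at $k=1.7$, $1.9$ and $2.1$. The antisymmetric branch has $Z=82.504$, $82.474$ and $82.592$ at $k=2.3$, $2.5$ and $2.7$. The minima are the ZGV points called $S_1S_2$ and $A_2A_3$, both of which are observed in flat silica plates \cite{laurent}. Their constants are listed in Table~\ref{const}.

At each point $\partial_Z{\cal E}\ne0$, the function ${\cal E}$ of opposite symmetry does not vanish, and $\beta$ is not a multiple of $\pi$. The eigenvalue is therefore simple. We rely on the published Lamb spectra \cite{prada,laurent} for the absence of another stationary point at these two frequencies.

\begin{table}
\begin{tabular}{|c|c|c|c|c|}
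\hline
Point & $k_*h_0$ & $\Omega_*h_0/\pi c_l$ & $a$ & $b$\\
\hline\hline
$S_1S_2$ & 1.90 & 0.956 & 0.069 & 1.48\\
$A_2A_3$ & 2.44 & 1.823 & 0.022 & 0.58\\
\hline
\end{tabular}
\caption{Constants of the first two ZGV points of fused silica.}
\label{const}
\end{table}

The mirror of Ref.~\cite{briant} has $h_0=2.65$~mm and $R=150$~mm, so $\varepsilon=0.133$. Its optical waist is small enough to set $\tau_*=1$. Table~\ref{compare} compares its two strong resonances with the ring modes $p=l=0$, using the leading terms of eqs.~(\ref{freq}), (\ref{profile}) and (\ref{mass}). No parameter is adjusted.

\begin{table}
\begin{tabular}{|c|c|c|c|}
\hline
 & Paraxial & Ring mode & Measured \cite{briant}\\
\hline\hline
$f_1$ (kHz) & 1171 & 1094 & 1116\\
$f_2$ (kHz) & 2296 & 2070 & 2121\\
$f_2/f_1$ & 1.961 & 1.892 & 1.901\\
\hline
$M_1^{\rm eff}$ (mg) & 153 & 36 & 40\\
$M_2^{\rm eff}$ (mg) & 77 & 54 & 50\\
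\hline
$w_1$ (mm) & 5.8 & 2.3 & 3.5\\
$w_2$ (mm) & 4.1 & 1.8 & 2.4\\
\hline
\end{tabular}
\caption{Frequencies, effective masses and widths of the two strong resonances. For a ring mode, $w$ is the waist of a gaussian with the same half-amplitude radius.}
\label{compare}
\end{table}

Both masses are reproduced within about 10\%. The second resonance comes out heavier than the first, as measured, whereas the paraxial theory makes it half as heavy. The frequencies are low by 2.0 and 2.4\%, which is comparable to the dimensional uncertainty quoted in Ref.~\cite{briant} for its cylindrical mirror. Their ratio is nearly independent of the thickness and agrees within 0.5\%, against 3\% for the paraxial theory. The second resonance also lies 6\% below the compression cut-off at 2249~kHz, while a gaussian mode of that overtone must lie above it.

The widths agree less well. The ring values are 25 to 35\% below the measurements, and the paraxial ones about 70\% above. For this mirror $\sigma/k_*\simeq0.4$, so corrections to the leading terms may be appreciable, and we have no numerical bound on them. The identification of the two resonances as ring modes is therefore an inference from the data, unlike the asymptotic statements proved above.

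It can be tested with the scanning method of Ref.~\cite{briant}. At leading order, eq.~(\ref{profile}) predicts a reversal of the displacement at $r\simeq3.4$~mm for the first resonance and $r\simeq2.6$~mm for the second, where a gaussian keeps a constant sign. Equation (\ref{freq}) also predicts an $l=1$ partner about 3~kHz above each line, instead of the transverse spacing of about 45~kHz of the paraxial theory. A mode with $l=1$ was reported at 1118~kHz, but its profile was extended and we do not count it as a confirmation.

\section{Conclusion}

We have shown that a thin plano-convex mirror confines a family of acoustic modes attached to the ZGV points of the flat plate. Their frequencies have a complete asymptotic expansion, and their coupling to the support vanishes to all orders, although other branches propagate at the same frequency. They account for the thermal noise near a ZGV frequency to leading order, with masses proportional to $R^{1/4}$.

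For materials such as fused silica, the fundamental gaussian mode of the paraxial theory is absent. Ring modes explain the frequencies and masses of the two strong resonances of Ref.~\cite{briant} substantially better. The next correction to their profile, and the size of their residual radiation loss at finite $R$, remain to be determined.

The weak dependence on $R$ is of practical interest for radiation pressure experiments. A mirror can be made flatter, which improves the asymptotic isolation of the mode, at a much smaller cost in mass than the gaussian description implies.

\end{document}
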